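# The best constant in Bean's area inequality for integer forms of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bean showed that an integer binary form $F$ of degree $n\ge3$ and non-zero discriminant defines a region $|F(x,y)|\le1$ of area at most $15.8997\ldots$. We prove that the largest such area in degree $n$ is $\Lambda+O(\log n/n)$, where $5.55<\Lambda<5.99$. Thus $\Lambda$ is smaller than $2\pi$, a barrier which the integrality of the discriminant alone cannot pass. We also find the sharp bound for irreducible forms, and we remove the hypothesis on the discriminant.

## 1. Introduction

Consider a binary form $F(X,Y)=a_0X^n+a_1X^{n-1}Y+\cdots+a_nY^n$ of degree $n\ge3$ with integer coefficients. Write $D_F$ for its discriminant and $A_F$ for the area of the plane region $|F(x,y)|\le1$. When $F$ is irreducible, Thue [18] proved that $|F(x,y)|\le h$ has finitely many integer solutions, and Mahler [10] proved that their number is asymptotic to $A_Fh^{2/n}$. The same area governs the number of integers represented by $F$ (Stewart and Xiao [17]).

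In 1994, Bean [1, 2] proved that
$$A_F\le 3B(\tfrac13,\tfrac13)=15.8997\ldots\qquad\text{whenever } D_F\ne0, \tag{1}$$
where $B$ is the Beta function. He bounded the maximum $M_n$ of $|D_F|^{1/n(n-1)}A_F$ over complex forms of degree $n$, and then used $|D_F|\ge1$. He later showed that $M_4=2^{7/6}B(\frac14,\frac12)$ [3], and he conjectured a value for every $M_n$. Since $M_n>2\pi$ for all $n$ (see [3, 4]), this route cannot lead below $2\pi$, even with the exact values of $M_n$. In the other direction, Mosunov [11] found irreducible forms of growing degree whose areas tend to $16/3$.

We show that the truth lies strictly between these two numbers. Let $\Lambda$ be the supremum of the areas of the regions
$$|G(x,y)|\le1,\qquad |H(x,y)|\le1,$$
where $G$ and $H$ are non-constant integer forms with no common linear factor over $\mathbb C$.

**Theorem 1.** *We have*
$$5.55<\Lambda\le 2\pi\,(2\sqrt{13}-6)^{-1/4}<5.99 .$$
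*There is an absolute constant $c$ such that every integer form of degree $n\ge3$ and non-zero discriminant satisfies*
$$A_F\le\Lambda+c\,\frac{\log n}{n},$$
*and such that for every $n\ge3$ some irreducible integer form of degree $n$ satisfies*
$$A_F\ge\Lambda-c\,\frac{\log n}{n}.$$

**Corollary.** *Consider integer forms of non-zero discriminant and of all degrees $n\ge3$, up to equivalence under $\mathrm{GL}_2(\mathbb Z)$. The number of classes with $A_F>\lambda$ is finite if $\lambda>\Lambda$ and infinite if $\lambda<\Lambda$.*

So, apart from finitely many classes, the constant in (1) may be replaced by $5.99$, but not by $5.55$. Under the hypothesis of Thue and Mahler there is also a sharp bound without exceptions.

**Theorem 2.** *If $F$ is an irreducible integer form of degree at least three, then*
$$A_F\le 3\cdot7^{-1/3}B(\tfrac13,\tfrac13)=8.311\ldots .$$
*Equality holds exactly when $F$ is equivalent under $\mathrm{GL}_2(\mathbb Z)$ to $X^3+X^2Y-2XY^2-Y^3$.*

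## 2. The main ideas

The upper bound holds for a larger class of forms. Let $\rho_F$ be the largest multiplicity of a complex linear factor of $F$, divided by $n$. Thus $D_F\ne0$ exactly when $\rho_F=1/n$. Thunder [19] treated forms with repeated factors, with constants depending on the degree. The following bounds depend only on $\rho_F$.

**Theorem 3.** *Let $F$ be an integer form with $\rho_F\le\rho$.*

(a) *If $\frac13\le\rho<\frac12$, then*
$$A_F\le B(1-2\rho,1-2\rho)+2B(1-2\rho,4\rho-1).$$
*When $\rho=k/n$, equality holds for $X^kY^k(X-Y)^{n-2k}$. In particular, the bound in (1) holds whenever $\rho_F\le\frac13$.*

(b) *If $\rho\le\frac14$, then $A_F\le\Lambda+O(\rho\log(1/\rho))$.*

The proof of Theorem 1 rests on three ideas. The first is to replace $|F|^{1/n}$, after reduction, by a positive function $W$ which defines nearly the same area. It dominates integer forms with no common zero, so every resultant with these forms constrains it (§§3–4).

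The second is to bound the area in terms of the geometric mean of one positive definite quadratic form with respect to a measure attached to $W$. Two polynomial identities force this mean to be larger than the discriminant alone would require (§5).

The third is to return from $W$ to an irreducible form of any prescribed degree (§6). Here we follow the plan of Smith [15], who used quantiles, the flatness theorem and Eisenstein's criterion to construct polynomials with a prescribed distribution of roots. His construction loses a factor $n^{C\sqrt n}$. An argument with Hankel determinants, in the manner of Kronecker and Pólya, gives a uniform loss $n^C$ in our setting.

The lower bound for $\Lambda$ is proved in §7, and Theorem 2 in §8.

**Notation.** Implied constants, and constants called $C$, are absolute. For a function $f$ on $\mathbb R^2$ put $\int f=\int_0^\pi f(\cos\theta,\sin\theta)\,d\theta$. This is invariant under $\mathrm{SL}_2(\mathbb R)$ when $f$ is even and homogeneous of degree $-2$, and $A_F=\int|F|^{-2/n}$. The mean over $|z|=1$ is written $\langle\cdot\rangle$, and expectation is written $\mathbf E$. We often use Hölder's inequality in the form
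$$\log\int e^{\mathbf Ef}\le\mathbf E\log\int e^{f}. \tag{2}$$

For $x,y\in\mathbb C^2$ put $[x,y]=x_1y_2-x_2y_1$, $x^\pm=x_1\pm ix_2$ and $\|x\|=\max|x^\pm|$. This norm is Euclidean on $\mathbb R^2$, and $\max|x_j|\le\|x\|\le|x_1|+|x_2|$. For $x\ne0$ let $z(x)=x^+/x^-$ if $|x^+|\le|x^-|$, and let $z(x)=z(\bar x)$ otherwise. Thus $|z(x)|\le1$ and $z(\cos\theta,\sin\theta)=e^{2i\theta}$. From $2|[x,y]|=|x^+y^--x^-y^+|$ we obtain
$$K(x,y):=\max\bigl(|[x,y]|,|[x,\bar y]|\bigr)=\tfrac12\|x\|\,\|y\|\,\bigl|1-z(x)\overline{z(y)}\bigr|. \tag{3}$$
For $F=\prod_{i=1}^n[x,\xi_i]$ put
$$\zeta_i=z(\xi_i),\qquad h_F=\frac1n\sum\log\tfrac12\|\xi_i\|,\qquad P_F(z)=\prod(1-\bar\zeta_iz).$$
Then $|F(x)|^{1/n}=e^{h_F}|P_F(z(x))|^{1/n}$ for real unit vectors $x$.

Finally, let $\hat\xi=e^{i\varphi}\xi+e^{-i\varphi}\bar\xi$, where $\varphi$ is a uniform random angle. This is a random real vector, and Jensen's formula gives
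$$\mathbf E\log|[x,\hat\xi]|=\log K(x,\xi). \tag{4}$$

## 3. Repeated factors and reduction

The first lemma is a version of Bean's reduction to real roots.

**Lemma 1.** *Let $\alpha_i>0$, $\beta_{ij}\ge0$ and $\kappa>0$. If*
$$\int\prod_i|[x,\xi_i]|^{-\alpha_i}\le\kappa\prod_{i<j}|[\xi_i,\xi_j]|^{-\beta_{ij}}$$
*holds for all pairwise non-proportional real vectors $\xi_i$, then it holds for all pairwise non-proportional complex vectors.*

*Proof.* Choose the $\hat\xi_i$ independently. By (4), $\mathbf E\log|[x,\hat\xi_i]|=\log|[x,\xi_i]|$ for real $x$, and $\mathbf E\log|[\hat\xi_i,\hat\xi_j]|\ge\log|[\xi_i,\xi_j]|$. Now apply (2). ∎

Write $L_i=[x,\xi_i]$ and $d_{ij}=|[\xi_i,\xi_j]|$. If $b_1,b_2,b_3>0$ have sum 1, then
$$\int\prod_{i=1}^3|L_i|^{b_i-1}\le\frac{B(b_1,b_2)+B(b_1,b_3)+B(b_2,b_3)}{d_{23}^{\,b_1}d_{13}^{\,b_2}d_{12}^{\,b_3}}. \tag{5}$$
Indeed, both sides transform alike under $\mathrm{GL}_2(\mathbb R)$ and under scaling of each $\xi_i$. So the real case reduces to the factors $X,Y,X-Y$, where equality holds, and Lemma 1 gives the complex case.

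**Lemma 2.** *Let $F=\prod L_i^{m_i}$ be an integer form of degree $n$, with the $L_i$ pairwise non-proportional. Let the Galois group act on the indices.*

(i) *Suppose $\rho_F\le\rho$, and let $k=\lceil1/\rho\rceil-1$. There is a random permutation $v$ of $(\rho,\dots,\rho,1-k\rho,0,\dots,0)$, where $\rho$ is written $k$ times, such that $\mathbf Ev_i=m_i/n$ and the law of $v$ is Galois invariant.*

(ii) *If the numbers $\beta_{ij}=\beta_{ji}\ge0$ are Galois invariant and $\sum_{j\ne i}\beta_{ij}=\kappa m_i$ for all $i$, then $\prod_{i<j}d_{ij}^{\beta_{ij}}\ge1$.*

*Proof.* (i) These permutations are the vertices of the polytope $0\le v_i\le\rho$, $\sum v_i=1$. Write $(m_i/n)$ as a convex combination of them and average over the Galois group.

(ii) The product is unchanged by any rescaling of the $\xi_i$ which preserves $F$. So we may take their coordinates in a Galois number field, and the product then has the same value at every archimedean place. At a finite place $w$ it is at most $\prod_i\max(|\xi_{i1}|_w,|\xi_{i2}|_w)^{\kappa m_i}$, which is at most 1 by Gauss's lemma. The product formula finishes the proof. ∎

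*Proof of Theorem 3(a).* We use a weighted form of Bean's reduction to cubics. The vector $v$ of Lemma 2 has three non-zero entries, namely $\rho,\rho,1-2\rho$. By (2),
$$\log A_F\le\mathbf E\log\int\prod|L_i|^{-2v_i}.$$
Apply (5) with $b_i=1-2v_i$. This gives the asserted bound multiplied by $\prod d_{ij}^{-\beta_{ij}}$, where $\beta_{ij}=\mathbf E\,(2v_i+2v_j-1)\mathbf 1_{v_iv_j>0}$. Since $\sum_{j\ne i}\beta_{ij}=2m_i/n$, Lemma 2(ii) shows that this factor is at most 1. The statement about equality is the real case of (5). ∎

**Proposition 1.** *An integer form with $\rho_F\le\frac14$ and $A_F\ge1$ is equivalent under $\mathrm{SL}_2(\mathbb Z)$ to a form whose coefficients are at most $C^n$ in absolute value and which satisfies $\int|F|^{-3/n}\le C$.*

We call a form with all these properties *reduced*.

*Proof.* We first show that
$$J:=\iint|[x,y]|\,|F(x)F(y)|^{-3/n}\ll1. \tag{6}$$
Take four non-proportional factors, numbered so that $d_{12}d_{34}\ge d_{13}d_{24}$ and $d_{12}d_{34}\ge d_{14}d_{23}$. Put $\Phi=|L_1L_2L_3L_4|^{-3/4}$. The linear relation among $L_1,L_2,L_3$ gives
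$$(d_{23}|L_1|)^{1/4}\le(d_{13}|L_2|)^{1/4}+(d_{12}|L_3|)^{1/4}.$$
Inserting this and using (5) gives the first of the bounds
$$\int|L_1|\Phi\ll\frac{(d_{12}d_{34})^{1/4}}{(d_{23}d_{24}d_{34})^{1/2}},\qquad \int|L_2|\Phi\ll\frac{(d_{12}d_{34})^{1/4}}{(d_{13}d_{14}d_{34})^{1/2}},$$
and the second follows by symmetry. Since $d_{12}|[x,y]|\le|L_1(x)L_2(y)|+|L_2(x)L_1(y)|$, we get
$$\iint|[x,y]|\,\Phi(x)\Phi(y)\ll\prod_{i<j\le4}d_{ij}^{-1/2}.$$
Average over quadruples, using (2) and Lemma 2(i) with $\rho=\frac14$. The resulting exponents satisfy $\sum_{j\ne i}\beta_{ij}=6m_i/n$, so Lemma 2(ii) gives (6).

The function $p(x)=\int|[x,y]|\,|F(y)|^{-3/n}$, with integration in $y$, is a norm on $\mathbb R^2$. By John's theorem there is $T\in\mathrm{SL}_2(\mathbb R)$ such that $p\circ T$ is constant on the unit circle up to a factor $\sqrt2$. Now $p\circ T$ is the norm attached to $F\circ T$, so $\int p\circ T=2I$, where $I=\int|F\circ T|^{-3/n}$. As $J$ is invariant, $I^2\ll J\ll1$.

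By the usual fundamental domain, $T=T_0\,\mathrm{diag}(\lambda,\lambda^{-1})\,T_1$, where $T_0\in\mathrm{SL}_2(\mathbb Z)$, $\lambda\gg1$, and $T_1$ lies in a fixed compact subset of $\mathrm{SL}_2(\mathbb R)$. Replace $F$ by $F\circ T_0$, and put $F'=F(\lambda X,Y/\lambda)$. Then $\int|F'|^{-3/n}\ll1$ and $\int|F'|^{-2/n}\ge1$. By Hölder's inequality, $|F'|^{2/n}\le2\pi$ on a set of angles of measure $\gg1$.

The function $h_{F'}+\log2-\frac1n\log|F'|$ is non-negative on the unit circle and has integral $\pi\log2$. Hence $h_{F'}\le C$. The coefficients of $F'$ therefore satisfy
$$|a_j|\lambda^{n-2j}\le(4e^{h_{F'}})^n\le C^n.$$
Since $\rho_F\le\frac14$, some $a_j$ with $j\le n/4$ is a non-zero integer. Thus $\lambda\ll1$, and both bounds pass from $F'$ to $F$. ∎

## 4. Admissible gauges

A *gauge* is a function $W(x)=\prod_{i=1}^nK(x,\eta_i)^{1/n}$ on $\mathbb C^2$ with all $|z(\eta_i)|<1$. The real region $W\le1$ has area $A(W)=\int W^{-2}$. By (3),
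$$\log W(x)=\log\|x\|+h-\operatorname{Re}\sum_{l\ge1}\frac{c_l\,z(x)^l}{l}, \tag{7}$$
where $h=\frac1n\sum\log\frac12\|\eta_i\|$ and $c_l=\frac1n\sum\overline{z(\eta_i)}^{\,l}$. Consequently
$$\frac1n\sum_i\log W(\eta_i)=2h+\log2-\sum_{l\ge1}\frac{|c_l|^2}{l}. \tag{8}$$

For a form $R=\prod_j[x,y_j]$ put $N_W(R)=\prod_jW(y_j)$. Let $\eta=\hat\eta_i$, with $i$ chosen uniformly at random. By (4),
$$N_W(R)=\exp\mathbf E\log|R(\eta)|. \tag{9}$$
We call $W$ *admissible* if the quantity (8) is non-negative and $N_W(G)\ge1$ for every non-constant integer form $G$. The latter is the homogeneous version of the condition of Smyth and Serre studied in [15].

**Proposition 2.** *Let $F$ be reduced, $0<t\le\frac12$ and $r=1-t$. Put*
$$W(x)=e^h\|x\|\,|P_F(rz(x))|^{1/n},\qquad e^h=(1+6t)\,t^{-2\rho_F}e^{h_F}.$$
*Then $W$ is an admissible gauge, $A(W)\le\Lambda$, and*
$$\log A(W)\ge\log A_F-O\bigl(t^{1/3}+\rho_F\log(1/t)\bigr). \tag{10}$$
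*Moreover, with $p_l=\frac1n\sum\bar\zeta_i^{\,l}$,*
$$\sum_{l\ge1}\frac{r^l|p_l|^2}{l}\le2h+\log2. \tag{11}$$

*Proof.* Taking $\eta_i$ of suitable length with $z(\eta_i)=r\zeta_i$ shows that $W$ is a gauge, with $c_l=r^lp_l$.

Let $m=\rho_Fn$ and $k_i=\frac12\|x\|\|\xi_i\|\,|1-r\bar\zeta_iz(x)|$. For $|a|\le1$ we have $|1-ra|\ge r|1-a|$ and $|1-ra|\ge t$. So, if $|y_1|,|y_2|\le t^2\|x\|$, then (3) gives
$$|[x+y,\xi_i]|\le k_i/r+2t^2\|x\|\|\xi_i\|\le(1+6t)k_i .$$
Thus $|F(x+y)|\le t^{2m}W(x)^n$.

Let $G_1,\dots,G_{2m+2}$ be the forms $X^m\partial^\alpha F/\alpha!$ and $Y^m\partial^\alpha F/\alpha!$ with $|\alpha|=m$. They have degree $n$ and integer coefficients. By Cauchy's estimate, $|G_j|\le W^n$ on $\mathbb C^2$. By Euler's identity, a common non-trivial zero of the $G_j$ would be a zero of $F$ of multiplicity greater than $m$, so there is none.

An irreducible integer form $G$ is therefore coprime to some $G_j$, and
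$$1\le|\operatorname{Res}(G,G_j)|\le N_W(G)^n.$$
By multiplicativity, $N_W(G)\ge1$ for all non-constant integer forms $G$. The case $G=F$ reads
$$h_F+\log2+h-\sum r^l|p_l|^2/l\ge0.$$
As $h\ge h_F$, this gives (11), and hence the non-negativity of (8).

Given $k\ge1$, choose integers $0\le b_j\le n$ such that $H=\sum b_jG_j^k$ vanishes at no $\xi_i$. This is possible because $\prod_iH(\xi_i)$ is a non-zero polynomial of degree $n$ in the $b_j$. Then $F$ and $H$ are coprime, $|F|\le W^n$, and $|H|\le n(2m+2)W^{nk}$. Letting $k\to\infty$ gives $A(W)\le\Lambda$.

Finally, on the real unit circle,
$$\log W-\frac1n\log|F|\le6t+2\rho_F\log\frac1t+\frac1n\sum_i\log\Bigl(1+\frac t{|1-\bar\zeta_iz|}\Bigr).$$
We have $|1-\bar\zeta_iz|\ge\frac12|z-\zeta_i'|$, where $\zeta_i'$ is a point of the circle nearest to $\zeta_i$. So each logarithm in the sum has $L^3$ norm $O(t^{1/3})$. The probability density $|F|^{-2/n}/A_F$ has bounded $L^{3/2}$ norm, because $F$ is reduced. Jensen's inequality for this density, followed by Hölder's inequality, gives (10). ∎

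We also need to pass from pairs of forms to single forms.

**Lemma 3.** *For each $\lambda<\Lambda$ there are integer forms of arbitrarily large degree with $D_F\ne0$ and $A_F>\lambda$.*

*Proof.* Take a coprime pair $G,H$ whose region has area greater than $\lambda$. After taking powers, both have the same degree $d$. The rational map $G^k/H^k$ has at most $2dk-2$ critical values. Hence $F=G^k-bH^k$ has non-zero discriminant for some integer $1\le b\le2dk$. On the region, $|F|\le2dk+1$, and $(2dk+1)^{-2/dk}\to1$ as $k\to\infty$. ∎

## 5. The upper bound for $\Lambda$

We use the inequality of Osgood, Phillips and Sarnak [13]; see also [6, Theorem 6.1]. It states that if $\phi=2\operatorname{Re}\sum_{l\ge1}c_lz^l/l$ is smooth on $|z|=1$ and $\langle ze^\phi\rangle=0$, then
$$\log\langle e^\phi\rangle\le\frac12\sum_{l\ge1}\frac{|c_l|^2}{l}. \tag{12}$$
Put $\delta=2\sqrt{13}-6=1.2111\ldots$. The gain over $2\pi$ comes from the fact that $\delta>1$ in the next lemma.

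**Lemma 4.** *If $W$ is admissible and $Q=aX^2+bXY+cY^2$ is a positive definite real form, then $N_W(Q)\ge\sqrt{\delta(4ac-b^2)}$.*

*Proof.* Consider all bounded random vectors $\eta$ in $\mathbb R^2$ such that $\mathbf E\log|G(\eta)|\ge0$ for every non-zero integer form $G$. For a non-negative quadratic form $Q$, let $\gamma(Q)$ be the infimum of $\exp\mathbf E\log Q(\eta)$ over this class. By (9), $\gamma(Q)\le N_W(Q)$.

The function $\gamma$ is homogeneous of degree one and invariant under $\mathrm{GL}_2(\mathbb Z)$, and $\gamma(Y^2)\ge1$. It is superadditive, because geometric means are. Moreover, the class is preserved by $\eta\mapsto(U(\eta),V(\eta))$ whenever $U,V$ are non-proportional integer forms of the same degree, since $G(U,V)$ is then a non-zero integer form.

We apply this to the identities
$$(X^2+Y^2)^2=(U^2+V^2)+3V^2,\qquad U=X^2-Y^2,\quad V=XY,$$
and
$$(X^2+XY+Y^2)^3=(U^2+UV+V^2)+6V^2,$$
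where in the second $U=X^3+X^2Y-2XY^2-Y^3$ and $V=XY(X+Y)$. (The second pair spans the pencil of Shanks's simplest cubics [14].) Writing $\gamma_1=\gamma(X^2+Y^2)$ and $\gamma_2=\gamma(X^2+XY+Y^2)$, we obtain
$$\gamma_1^2\ge\gamma_1+3,\qquad\gamma_2^3\ge\gamma_2+6.$$
Hence $\gamma_2\ge2$ and $\gamma_1\ge2+\beta$, where $\beta=(\sqrt{13}-3)/2$.

By invariance we may assume $0\le b\le a\le c$. Then
$$Q=b(X^2+XY+Y^2)+(a-b)(X^2+Y^2)+(c-a)Y^2 .$$
Since $1+\beta-\beta^2=\delta$, superadditivity gives
$$\gamma(Q)\ge(1+\beta)a-\beta b+c=Q(-\beta,1)+\delta a\ge\frac{4ac-b^2}{4a}+\delta a\ge\sqrt{\delta(4ac-b^2)}.\qquad∎$$

**Proposition 3.** *Every admissible gauge satisfies $A(W)\le2\pi\delta^{-1/4}$.*

*Proof.* For $T\in\mathrm{SL}_2(\mathbb R)$, the function $W\circ T$ is the gauge belonging to the vectors $T^{-1}\eta_i$. It has the same area as $W$ and the same value of (8). The substitution moves the measure $W^{-2}d\theta$ on $|z|=1$ by an automorphism of the disc, and every automorphism occurs. By Hersch's lemma [8], some automorphism moves the centre of mass of a given non-atomic finite measure to 0. Choose $T$ accordingly.

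Let $h,c_l$ be the data in (7) for $W\circ T$. By (12) and the non-negativity of (8),
$$A(W)\le\pi\exp\Bigl(-2h+\tfrac12\sum|c_l|^2/l\Bigr)\le\sqrt2\,\pi e^{-h}.$$
Now $X^2+Y^2=[x,y][x,\bar y]$ with $y=(i,1)$, and $\|y\|=2$, $z(y)=0$. Hence
$$4e^{2h}=N_{W\circ T}(X^2+Y^2)=N_W\bigl((X^2+Y^2)\circ T^{-1}\bigr)\ge2\sqrt\delta$$
by Lemma 4. Combining the two inequalities proves the proposition. ∎

Note that $\Lambda\ge4$, as the pair $X,Y$ shows. Reduce the forms of Lemma 3 and apply (10) with $t=n^{-3}$. Letting $n\to\infty$, we deduce from Proposition 3 that
$$\Lambda\le2\pi\delta^{-1/4}=5.989\ldots .$$

*Proof of Theorem 3(b).* We may assume $A_F\ge1$, and then that $F$ is reduced. Proposition 2 with $t=\rho^3$ gives $A_F\le\Lambda\exp O(\rho\log(1/\rho))$. Since $\Lambda$ is finite, this is the assertion. ∎

The upper bound for $A_F$ in Theorem 1 is the case $\rho=1/n$ of Theorem 3.

## 6. Irreducible forms of large area

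**Proposition 4.** *Let $d\ge3$, and let $W$ be the gauge of Proposition 2 with $t=d^{-3}$. There is an irreducible integer form $F^*$ of degree $d$ with $|F^*|\le d^CW^d$ on $\mathbb R^2$.*

*Proof.* Let $\Gamma=\{x\in\mathbb R^2:W(x)=1\}$, and give forms the maximum norm $\|\cdot\|_\Gamma$.

*Step 1. If $k\le d$ and $x_1,\dots,x_k$ are points of $\Gamma$, then $\prod_{i\ne j}|[x_i,x_j]|\le d^{Ck}$.*

Put $z_j=z(x_j)$ and $s_l=\sum_jz_j^l$. We have
$$\log\|x_j\|=-h+\operatorname{Re}\sum_l\frac{r^lp_lz_j^l}{l},\qquad |[x_i,x_j]|\le\frac{\|x_i\|\|x_j\|}{2r}\,|1-rz_i\bar z_j|.$$
So the logarithm of the product is at most
$$-k(k-1)\bigl(2h+\log(2r)\bigr)+k\log\frac1t+\sum_l\frac{r^l}l\Bigl(2(k-1)\operatorname{Re}(p_ls_l)-|s_l|^2\Bigr).$$
The last bracket is at most $(k-1)^2|p_l|^2$. By (11), the total is at most $k(k-1)\log(1/r)+k\log(1/t)\ll k\log d$.

*Step 2. Given $m\ge1$ and non-zero $y_1,\dots,y_k\in\mathbb C^2$, there is a complex form $R$ of degree $m$ with*
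$$\|R\|_\Gamma\le d^C,\qquad\prod_j|R(y_j)|\ge d^{-Ck}\prod_jW(y_j)^m.$$

Let $\mu$ be the average of the harmonic measures on the unit circle of the points $\zeta_i$, taking a point mass when $|\zeta_i|=1$. For $|z|\le1$,
$$\frac1n\log|P_F(rz)|=\int\log|1-r\bar\omega z|\,d\mu(\omega).$$
The integrand has total variation at most $2\log(2/t)$ on the circle. Let $\omega_1,\dots,\omega_m$ be the quantiles of $\mu$ of orders $j/m$. Their distribution function is within $1/m$ of that of $\mu$. Integration by parts then shows that the form
$$R_0(x)=e^{mh}\prod_j(x^--r\bar\omega_jx^+)$$
satisfies
$$(t/2)^2\le|R_0(x)|/W(x)^m\le(2/t)^2\qquad\text{whenever }|x^+|\le|x^-|.$$
The conjugate form $\bar R_0$ satisfies the same bounds whenever $|x^+|\ge|x^-|$. Both conditions hold for real $x$, so $R=R_0+e^{i\varphi}\bar R_0$ has $\|R\|_\Gamma\le d^C$ for every $\varphi$. The mean of $\log|R(y_j)|$ over $\varphi$ is $\log\max(|R_0(y_j)|,|\bar R_0(y_j)|)$. Hence some $\varphi$ gives the required lower bound.

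*Step 3. A non-zero linear functional $\ell$ on the real forms of degree $d$ which is integral on integer forms has dual norm $\|\ell\|\ge d^{-C}$.*

Extend $\ell$ to complex forms. Let $k$ be the least degree of a non-zero form $G$ such that $\ell(GV)=0$ for all $V$ of degree $d-k$. Counting dimensions gives $1\le k\le d/2+1$, so $m=d-2k+2\ge0$. Let $e_1,\dots,e_k$ be the monomials of degree $k-1$. For $R$ of degree $m$ put
$$\Delta(R)=\det\bigl(\ell(Re_ie_j)\bigr)_{i,j\le k}.$$
This is a homogeneous polynomial of degree $k$ in $R$, with integer coefficients. We claim that
$$\|R\|_\Gamma\le d^C\quad\text{and}\quad|\Delta(R)|\ge d^{-Ck}\qquad\text{for some }R. \tag{13}$$
If $m=0$, the minimality of $k$ shows that $\Delta(1)$ is a non-zero integer, and (13) holds.

Let $m\ge1$, and suppose that $R$ is coprime to $G$ and $\Delta(R)=0$. Then some $E\ne0$ of degree $k-1$ satisfies $\ell(ERU)=0$ for all $U$ of degree $k-1$. Also $\ell(EGV)=0$ for all $V$ of degree $m-1$. By coprimality, every form of degree $d-k+1$ can be written as $RU+GV$. So $E$ contradicts the minimality of $k$.

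The zero set of $\Delta$ therefore lies in the union of the hyperplanes $R(y)=0$, where $y$ runs over the zeros of $G$. By the Nullstellensatz, $\Delta(R)=\prod_{j=1}^kR(y_j)$ for suitably scaled non-zero vectors $y_j$. Substituting $R=[x,\cdot\,]^m$ shows that $\prod_j[x,y_j]^m$ is an integer form in $x$. Admissibility gives $\prod W(y_j)^m\ge1$, and (13) follows from Step 2.

By the Hahn–Banach theorem, $\ell$ is integration against a signed measure $\sigma$ on $\Gamma$ of total variation $\|\ell\|$. Heine's formula for a Hankel determinant gives
$$\Delta(R)=\frac1{k!}\int_{\Gamma^k}\prod_{i<j}[x_i,x_j]^2\prod_iR(x_i)\,d\sigma(x_1)\cdots d\sigma(x_k).$$
By (13) and Step 1, $d^{-Ck}\le d^{Ck}\|\ell\|^k$. This proves Step 3.

*Step 4.* The flatness theorem [9] states that a convex body in $\mathbb R^N$ containing no integer point has width $O(N^2)$ with respect to some non-zero integral functional. By Step 3, every ball of radius $d^C$ in the space of real forms of degree $d$ therefore contains a form with integer coefficients. Let $R$ be such a form in the ball centred at $-(X^d+2Y^d)/4$. Then $F^*=X^d+2Y^d+4R$ has norm at most $4d^C$, and it is irreducible by Eisenstein's criterion at 2. ∎

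Given $d\ge3$, Lemma 3 and Proposition 1 provide a reduced form $F$ with $\rho_F\le1/d$ and $A_F>\Lambda-1/d$. Proposition 4 and (10) then give
$$A_{F^*}\ge d^{-2C/d}A(W)\ge\Lambda-O(\log d/d).$$
This is the last assertion of Theorem 1.

*Proof of the Corollary.* For $\lambda<\Lambda$ use the forms $F^*$. For $\lambda>\Lambda$, the inequality $A_F>\lambda$ bounds the degree. In each degree $n\ge4$, Proposition 1 leaves finitely many classes. For $n=3$, Bean's inequality $|D_F|^{1/6}A_F\le3B(\frac13,\frac13)$ bounds the discriminant, and there are finitely many classes of each non-zero discriminant [5]. ∎

## 7. The lower bound for $\Lambda$

Mosunov's value $16/3$ comes from the Chebyshev polynomials of $[-2,2]$. We pull these back twice by the map $x\mapsto x-1/x$, whose iterates Smyth [16] used to construct totally real algebraic integers of small measure.

Let $S(X,Y)=(X^2-Y^2,XY)$ and $(U,V)=S\circ S$. Then $U$ and $V$ are coprime quartic forms. Let $\lambda(u,v)$ be the largest modulus of a root of $Z^2-uZ+v^2$. The sum $G_k$ of the $k$th powers of the roots of $Z^2-UZ+V^2$ is an integer form congruent to $U^k$ modulo $V$, and so it is coprime to $V$. Where $\lambda(U,V)\le2^{-1/k}$ we have $|G_k|\le1$ and $|V|\le1$. Letting $k\to\infty$, we find
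$$\Lambda\ge\int_{-\infty}^\infty\lambda\bigl(U(x,1),V(x,1)\bigr)^{-1/2}dx=2\int_{-\infty}^\infty\frac{\lambda(t^2-1,t)^{-1/2}}{\sqrt{t^2+4}}\,dt,$$
by the substitution $t=x-1/x$. The substitutions $t\mapsto-t$ and $t\mapsto1/t$ turn this into
$$\Lambda\ge4\int_0^1f(t^2)\,dt,\qquad f(s)=g(s)^{-1/2}\bigl((4+s)^{-1/2}+(1+4s)^{-1/2}\bigr).$$
Here, with $\tau=\sqrt2-1$,
$$g(s)=\tfrac12\bigl(1-s+\sqrt{1-6s+s^2}\bigr)\ \text{ on }[0,\tau^2],\qquad g(s)=\sqrt s\ \text{ on }[\tau^2,1].$$

On each of these two intervals $g$ is concave, so $f$ is log-convex and hence convex. If $\tau\notin(a,b)$, Jensen's inequality gives
$$\int_a^bf(t^2)\,dt\ge(b-a)\,f\Bigl(\frac{a^2+ab+b^2}3\Bigr).$$
For the partition $0,\ 0.3,\ 0.4,\ \tau,\ 0.5,\ 0.6,\ 0.8,\ 1$, the right sides exceed
$$0.4469,\quad0.1565,\quad0.0252,\quad0.1553,\quad0.1555,\quad0.2509,\quad0.1981 .$$
These numbers sum to $1.3884$, so $\Lambda>5.55$. This completes the proof of Theorem 1. ∎

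## 8. The sharp bound for irreducible forms

We need an auxiliary estimate with explicit constants.

**Lemma 5.** *Let $F$ be a complex form of degree $n\ge5$ with $D_F\ne0$, and let $s=2/(n+1)$. Then*
$$\log\frac{A_F}{2\pi}\le\frac{\log(n^n/|D_F|)}{n(n-1)}+v_n,\qquad v_n=\frac1{ns}\log\frac{\Gamma(1-2s)}{\Gamma(1-s)^2}.$$

*Proof.* By Lemma 1 we may assume that the $\zeta_j$ are distinct points of the unit circle. Put $P=P_F$ and $\Pi=\prod_{i\ne j}|\zeta_i-\zeta_j|$. By (3),
$$|D_F|^{1/n(n-1)}A_F=2\pi\,\Pi^{1/n(n-1)}\bigl\langle|P|^{-2/n}\bigr\rangle. \tag{14}$$
The zeros $\omega_1,\dots,\omega_{n-1}$ of $P'$ lie in the open unit disc. The polynomial $P_1=P-zP'/n$ equals $\frac1n\sum_j\prod_{i\ne j}(1-\bar\zeta_iz)$, and hence equals $\prod_j(1-\bar\omega_jz)$. Since $P(\omega_i)=P_1(\omega_i)$,
$$\Pi=n^n\prod_i|P(\omega_i)|=n^ne^{-\mathcal E},\qquad\mathcal E=\sum_{l\ge1}\frac1l\Bigl|\sum_j\omega_j^l\Bigr|^2. \tag{15}$$

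The quantity (14) is invariant under $\mathrm{SL}_2(\mathbb R)$, so we may replace each $\zeta_j$ by $(\zeta_j+a)/(1+\bar a\zeta_j)$ with $|a|<1$. Following Hersch's argument, let $b(a)$ be the centre of mass of the probability measure on the circle proportional to the resulting $|P_1|^{-4/(n-1)}$.

As $a$ tends to a boundary point $\alpha$, at least $n-1$ of the roots tend to $\alpha$. Along a subsequence the remaining root tends to some $\zeta$. Then $P_1$ tends to $(1-\bar\alpha z)^{n-2}(1-\bar\omega z)$, where $\omega=(\alpha+(n-1)\zeta)/n$. This limit vanishes on the circle only at $\alpha$, and its modulus to the power $-4/(n-1)$ is not integrable there. So $b(a)\to\alpha$. Thus $b$ extends continuously to the closed disc as the identity on the boundary, and it must vanish somewhere.

For that choice of $a$, (12) gives
$$\log\bigl\langle|P_1|^{-4/(n-1)}\bigr\rangle\le2\mathcal E/(n-1)^2 .$$
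The function $P_1/P=\frac1n\sum(1-\bar\zeta_jz)^{-1}$ equals 1 at the origin and has real part greater than $\frac12$ in the disc. By Littlewood's subordination theorem,
$$\bigl\langle|P_1/P|^{2s}\bigr\rangle\le\bigl\langle|1-z|^{-2s}\bigr\rangle=\Gamma(1-2s)/\Gamma(1-s)^2 .$$
Hölder's inequality with exponents $2n/(n-1)$ and $2n/(n+1)=ns$ now gives
$$\log\bigl\langle|P|^{-2/n}\bigr\rangle\le\frac{\mathcal E}{n(n-1)}+v_n.$$
Insert this and (15) into (14). ∎

*Proof of Theorem 2.* The number $D_F$ is the discriminant of an order in a field of degree $n$ [5]. The least absolute discriminants of totally real cubic, complex cubic, quartic and quintic fields are $49$, $23$, $117$ and $1609$ respectively (see [12]).

For $n=3$, Bean [2] showed that $|D_F|^{1/6}A_F$ equals $3B(\frac13,\frac13)$ if $D_F>0$, and $\sqrt3B(\frac13,\frac13)$ if $D_F<0$. The bound follows, with equality exactly when $D_F=49$. In that case the order is the ring of integers of $\mathbb Q(\cos(2\pi/7))$. By the Delone–Faddeev correspondence [7], it belongs to a single class of forms, that of $X^3+X^2Y-2XY^2-Y^3$.

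For $n=4$ we have $A_F\le117^{-1/12}M_4<8$.

For $n\ge5$ we use Lemma 5. The expansion
$$v_n=\frac1n\sum_{k\ge2}\frac{\zeta(k)(2^k-2)}k\,s^{k-1},$$
in which $\zeta$ is Riemann's function, shows that $v_n$ decreases. Numerically, $v_5<0.228$, $v_6<0.140$ and $v_7<0.095$. Minkowski's discriminant bound gives
$$\frac{n^n}{|D_F|}\le(n!)^2\Bigl(\frac4{\pi n}\Bigr)^n\le\Bigl(\frac{(n+1)^2}{\pi n}\Bigr)^n.$$
The first term on the right in Lemma 5 is less than $0.034$ for $n=5$, since $|D_F|\ge1609$. It is less than $0.129$ for $n=6$, by the middle expression above. For $n\ge7$ it is at most $\frac1{n-1}\log\frac{(n+1)^2}{\pi n}$, which is decreasing and less than $0.179$. In every case $A_F<2\pi e^{0.274}<8.3$. ∎

## 9. Related questions

Theorem 1 identifies the limiting constant through an extremal problem and places it between $5.55$ and $5.99$. We have not found its exact value. The constraints in §4 are of the same kind as those in the Schur–Siegel–Smyth trace problem [15], so there may be no closed form. Any increase of $\delta$ in Lemma 4 would lower the upper bound, and every coprime pair of integer forms gives a lower bound.

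We have also not computed the constant $c$ or listed the exceptional classes in the Corollary. In particular, it would be interesting to determine the finitely many classes of irreducible forms with $A_F\ge2\pi$, and to know whether $\log n/n$ is the true order of the error in Theorem 1.

## References

1. M. A. Bean, *An isoperimetric inequality related to Thue's equation*, Bull. Amer. Math. Soc. **31** (1994), 204–207.
2. M. A. Bean, *An isoperimetric inequality for the area of plane regions defined by binary forms*, Compositio Math. **92** (1994), 115–131.
3. M. A. Bean, *Binary forms, hypergeometric functions and the Schwarz–Christoffel mapping formula*, Trans. Amer. Math. Soc. **347** (1995), 4959–4983.
4. M. A. Bean and R. S. Laugesen, *Binary forms, equiangular polygons and harmonic measure*, Rocky Mountain J. Math. **30** (2000), 15–62.
5. B. J. Birch and J. R. Merriman, *Finiteness theorems for binary forms with given discriminant*, Proc. London Math. Soc. **24** (1972), 385–394.
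6. S.-Y. A. Chang and F. Hang, *Improved Moser–Trudinger–Onofri inequality under constraints*, arXiv:1909.00431.
7. B. N. Delone and D. K. Faddeev, *The theory of irrationalities of the third degree*, Amer. Math. Soc., 1964.
8. J. Hersch, *Quatre propriétés isopérimétriques de membranes sphériques homogènes*, C. R. Acad. Sci. Paris **270** (1970), A1645–A1648.
9. R. Kannan and L. Lovász, *Covering minima and lattice-point-free convex bodies*, Ann. of Math. **128** (1988), 577–602.
10. K. Mahler, *Zur Approximation algebraischer Zahlen III*, Acta Math. **62** (1933), 91–166.
11. A. Mosunov, *On the area of the fundamental region of a binary form associated with algebraic trigonometric quantities*, arXiv:2012.13274.
12. A. M. Odlyzko, *Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions*, Sém. Théor. Nombres Bordeaux **2** (1990), 119–141.
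13. B. Osgood, R. Phillips and P. Sarnak, *Extremals of determinants of Laplacians*, J. Funct. Anal. **80** (1988), 148–211.
14. D. Shanks, *The simplest cubic fields*, Math. Comp. **28** (1974), 1137–1152.
15. A. Smith, *Algebraic integers with conjugates in a prescribed distribution*, Ann. of Math. **200** (2024), 71–122.
16. C. J. Smyth, *On the measure of totally real algebraic integers*, J. Austral. Math. Soc. Ser. A **30** (1980), 137–149.
17. C. L. Stewart and S. Y. Xiao, *On the representation of integers by binary forms*, Math. Ann. **375** (2019), 133–163.
18. A. Thue, *Über Annäherungswerte algebraischer Zahlen*, J. Reine Angew. Math. **135** (1909), 284–305.
19. J. L. Thunder, *Decomposable form inequalities*, Ann. of Math. **153** (2001), 767–804.
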